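\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\quad}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {3.25ex plus 1ex minus .2ex}{-.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cz}{\mathcal Z}
\newcommand{\uni}{\mathbf i}
\newcommand{\tens}{\otimes}
\newcommand{\tdt}{\otimes\dots\otimes}
\newcommand{\id}{\mathrm{id}}
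\newcommand{\pr}{\mathrm{pr}}
\newcommand{\restr}{\mathrm{restr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ob}{Ob}

\title{A short proof of the universal property\\ of free $A_\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cf\cq$ be the free $A_\infty$-category on a differential graded
quiver $\cq$ over a commutative ring. Lyubashenko and Manzyuk proved
that restriction $A_\infty(\cf\cq,\ca)\to A_1(\cq,\ca)$ is an
equivalence for every unital $A_\infty$-category $\ca$. We give a short
proof. An explicit change of coordinates turns the restriction into the
projection along a contractible direct summand.
\end{abstract}

In the $A_\infty$-algebras of Stasheff \cite{Sta63} and the
$A_\infty$-categories of Fukaya \cite{Fuk93} and Kontsevich
\cite{Kon95}, associativity is replaced by a system of homotopies. The
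free $A_\infty$-category $\cf\cq$ on a differential graded quiver $\cq$
accordingly has two universal properties. The first concerns strict
functors and is an ordinary adjunction. The second involves all
$A_\infty$-functors and their transformations. It is the main theorem
of Lyubashenko and Manzyuk \cite[Theorem~2.12]{LM06}: for unital $\ca$,
the $A_\infty$-functor $\restr:A_\infty(\cf\cq,\ca)\to A_1(\cq,\ca)$ is
an equivalence. We prove this theorem again, in the same generality.

The proof in \cite{LM06} is the only earlier one known to us. It
classifies functors out of $\cf\cq$, then chain maps into complexes of
transformations, then homotopies between such maps
\cite[2.3, 2.8--2.10]{LM06}. Functors and chain maps are defined by
recursions, and long computations show that they satisfy the remaining
equations. The quasi-inverse is then supplied by a general criterion
for equivalences \cite[Theorem~8.8]{Lyu03}. The same ingredients are
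used for quotient categories in \cite{LM08}.

We keep the recursion of \cite[Proposition~2.8]{LM06}, but apply it to
a single arbitrary coderivation $r$. It then says that the restriction
of $r$ to $\cq$, the higher components of $r$, and the higher
components of $[r,b]$ are independent coordinates of $r$. No equations
remain to be checked. In these coordinates the differential is evident,
because its square is zero. For the same reason the coordinates extend
to an isomorphism of $A_\infty$-categories, given by a one-line
formula, from which the quasi-inverse is read off. Thus neither the
computations nor the criterion for equivalences are needed.

Splitting off a contractible complex by a non-strict isomorphism is a
known device; see Kontsevich \cite{Kon03} for $L_\infty$-algebras, and
Lef\`evre-Hasegawa \cite[Section~1.3.3]{LH03} and Milham and Rogers
\cite[Proposition~5.2]{MR22} for $A_\infty$-algebras over a field. Chen
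and Ornaghi \cite{CO24} use a related change of coordinates for
$A_\infty$-categories. The last step of our proof is an elementary case
of the cancellation lemma of \cite[Section~8]{Lyu03}, and we verify it
directly.

The first section fixes notation and states the two results that we
quote. Both are needed already to formulate the theorem. In the second
section we describe $\cf\cq$ and introduce the coordinates
(Lemma~\ref{lem-coord}). We then construct the isomorphism
(Proposition~\ref{pro-split}) and deduce the main result
(Theorem~\ref{thm-main}).

\section{Conventions and preliminaries}

Our notation is that of \cite{Lyu03,LM06}. The ground ring $\Bbbk$ is
any commutative ring with unit, and all quivers are small. Maps act on
the right, so $fg$ means first $f$, then $g$. Tensor products of maps
obey the Koszul rule. $\Hom$ and products are taken in graded
$\Bbbk$-modules.

\subsection{Coderivations.}\label{sec-coder}
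For a graded quiver $\cx$ put $s\cx=\cx[1]$, and let
$Ts\cx=\bigoplus_{n\ge0}T^ns\cx$ be the tensor cocategory. It is
spanned by words of composable morphisms. For a map $x$ with values in
a tensor cocategory we write $\check x$ or $x^\vee$ for $x\,\pr_1$. The
\emph{components} of $x$ are $x_n=\check x|_{T^n}$.

A cocategory homomorphism $f:Ts\cx\to Ts\cy$ is always assumed to have
$f_0=0$. It amounts to a map of objects and arbitrary components $f_n$,
$n\ge1$, of degree $0$. It is \emph{strict} if $f_n=0$ for $n\ge2$. An
$(f,g)$-coderivation $r$ amounts to an arbitrary family of linear maps
$\check r:Ts\cx(X,Y)\to s\cy(Xf,Yg)$ of a common degree, through the
formula
\begin{equation}\label{eq-coder}
r=\sum f_{i_1}\tdt f_{i_p}\tens r_n\tens g_{j_1}\tdt g_{j_q}.
\end{equation}

An $A_\infty$-category is a graded quiver $\cx$ with a
$(1,1)$-coderivation $b$ of $Ts\cx$ of degree~$1$ such that $b_0=0$ and
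$b^2=0$. An $A_\infty$-functor is a homomorphism $f$ with $fb=bf$. Even
without these equations, $b^2$ is a $(1,1)$-coderivation and $fb-bf$ is
an $(f,f)$-coderivation. So it suffices to check the equations after
applying $\pr_1$.

An $A_\infty$-functor $f$ which is the identity on objects and has
bijective $f_1$ is invertible. Indeed, it preserves the filtration by
length of words and induces $f_1^{\tens n}$ on the successive
quotients.

\subsection{Categories of functors.}\label{sec-fun}
The objects of $A_\infty(\cx,\cy)$ are the $A_\infty$-functors
$\cx\to\cy$, and $sA_\infty(\cx,\cy)(f,g)$ is the graded module of
$(f,g)$-coderivations. The operations are
\begin{equation}\label{eq-B}
rB_1=[r,b]=rb-(-)^rbr,\qquad
[(r^1\tdt r^n)B_n]^\vee=\theta\check b\quad(n\ge2).
\end{equation}
Here $r^i$ is an $(f^{i-1},f^i)$-coderivation. The map $\theta$ is the
sum of all tensor products containing one component of each of
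$r^1,\dots,r^n$, in this order, with any number of components of
$f^0,\dots,f^n$ in the corresponding $n+1$ gaps. The first result we
quote is that \emph{$A_\infty(\cx,\cy)$ is an $A_\infty$-category}
\cite[Proposition~5.1]{Lyu03}. For an $A_\infty$-functor
$\Psi:\cy\to\cz$, formulas \eqref{eq-B} show that $r\mapsto r\Psi$
commutes with $B_1$, and also with $B_2$ when $\Psi$ is strict.

Let $\cq$ be a differential graded quiver and $\ca$ an
$A_\infty$-category. The objects of $A_1(\cq,\ca)$ are the morphisms of
differential graded quivers $\phi:(s\cq,d)\to(s\ca,b_1)$. An element of
$sA_1(\cq,\ca)(\phi,\psi)$ is a pair $(r_0,r_1)$, that is, a family of
maps $T^{\le1}s\cq(X,Y)\to s\ca(X\phi,Y\psi)$. The components of the
operations $B_n$ are given by \eqref{eq-B}, evaluated on
$T^{\le1}s\cq=T^0s\cq\oplus s\cq$.

\subsection{Units and equivalences.}
We use the notions of \cite[Sections~7 and~8]{Lyu03}. An
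$A_\infty$-category $\cy$ is \emph{unital} if each object $X$ has a
cycle $\uni_X\in s\cy(X,X)$ of degree $-1$ such that the endomorphisms
$(1\tens\uni_Y)b_2$ and $-(\uni_X\tens1)b_2$ of every $s\cy(X,Y)$ are
homotopic to the identity. Then $H^0\cy$ is an ordinary category, with
composition induced by $b_2$ and identities represented by the
$\uni_X$. Every $A_\infty$-functor preserves composition in $H^0$; it
is called \emph{unital} if it also preserves identities. The second
result we quote is that \emph{$A_\infty(\cx,\cy)$ is unital whenever
$\cy$ is} \cite[Proposition~7.7]{Lyu03}.

A unital $A_\infty$-functor $R:\cc\to\cd$ is an \emph{equivalence} if
there is a unital $A_\infty$-functor $S:\cd\to\cc$ with
$RS\cong\id_\cc$ in $H^0A_\infty(\cc,\cc)$ and $SR\cong\id_\cd$ in
$H^0A_\infty(\cd,\cd)$.

\section{Restriction from a free $A_\infty$-category}

\subsection{The free $A_\infty$-category.}
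Fix a differential graded quiver $\cq$. The graded quiver $\cf=\cf\cq$
of \cite[Section~2.1]{LM06} has the same objects as $\cq$, and
$s\cf=\bigoplus_ts\cf_t$. The sum runs over plane rooted trees in which
every internal vertex has at least two inputs. If $t$ has $w$ leaves
and $|t|$ internal vertices, then $s\cf_t=(T^ws\cq)[-|t|]$. For
$n\ge2$ the operation $b_n$ consists of the shift isomorphisms
\[
s^{|t_1|}\tdt s^{|t_{n-1}|}\tens s^{|t_n|-|t|}:
s\cf_{t_1}\tdt s\cf_{t_n}\to s\cf_t,
\]
where $t$ is obtained by grafting $t_1,\dots,t_n$ onto a new vertex.

Grade $Ts\cf$ by \emph{weight}, the total number of leaves. Let $V_w$
and $U_w$ be the parts of weight $w$ in $s\cf$ and in
$U=\bigoplus_{n\ge2}T^ns\cf$, respectively. The part of $Ts\cf$ of
weight at most $1$ is $T^{\le1}s\cq$, and the part of weight $w\ge2$ is
$U_w\oplus V_w$. A tree with at least two leaves arises by grafting in
exactly one way. Hence
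\begin{equation}\label{eq-beta}
\beta=(b_n)_{n\ge2}:U_w\to V_w\quad\text{is bijective for }w\ge2.
\end{equation}
We shall use nothing else about trees.

It remains to specify $b_1$, which equals $d$ on $V_1=s\cq$. On $U_w$
the coderivation $b$ has the form $b=\beta+b'$, where
\[
b'=\sum_{k\ge1,\ p+q>0}1^{\tens p}\tens b_k\tens1^{\tens q}:U_w\to U_w
\]
involves $b_1$ only in weights less than $w$. The equation
$b\check b=0$ on $U_w$ reads $\beta b_1+b'\beta=0$. We therefore
\emph{define} $b_1=-\beta^{-1}b'\beta$ on $V_w$, by induction on $w$.
This choice is forced, so it is the differential that \cite{LM06}
writes as a signed sum over trees. The equation $b^2=0$ will follow
from the next lemma, whose proof does not use it.

\begin{lemma}[Coordinates of a coderivation]\label{lem-coord}
Let $\ca$ be a graded quiver, let $b$ be a $(1,1)$-coderivation of
$Ts\ca$ of degree $1$, and let $f,g:Ts\cf\to Ts\ca$ be cocategory
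homomorphisms. An $(f,g)$-coderivation $r$ of degree $m$ is determined
by the three families of linear maps
\[
\check r|_{T^{\le1}s\cq},\qquad \check r|_U,\qquad [r,b]^\vee|_U,
\]
of degrees $m$, $m$, $m+1$, and these can be prescribed arbitrarily. In
particular, $r=0$ if $[r,b]=0$ and $\check r$ vanishes on
$T^{\le1}s\cq$ and on $U$.
\end{lemma}

\begin{proof}
The first family is $\check r$ in weights $0$ and $1$. Let $w\ge2$, and
suppose that $\check r$ is known in weights less than $w$. The second
family gives $\check r$ on $U_w$, so only $\check r|_{V_w}$ is left. On
$U_w$ we have
\[
[r,b]^\vee=r\check b-(-)^mb'\check r-(-)^m\beta\check r.
\]
Evaluate this on a word in $U_w$. By \eqref{eq-coder}, the first term
applies $\check r$ only to that word and to its proper subwords, which
have smaller weight. The second term applies $\check r$ only to
elements of $U_w$. Both terms are thus already known. By
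\eqref{eq-beta}, exactly one choice of $\check r|_{V_w}$ gives
$[r,b]^\vee|_{U_w}$ its prescribed value.
\end{proof}

\begin{proposition}\label{pro-free}
The coderivation $b$ makes $\cf$ an $A_\infty$-category. Every morphism
$\phi$ of differential graded quivers from $\cq$ to an
$A_\infty$-category $\ca$ extends uniquely to a strict
$A_\infty$-functor $\hat\phi:\cf\to\ca$.
\end{proposition}

\begin{proof}
The coderivation $r=b^2$ commutes with $b$. The map $\check r$ vanishes
on $T^{\le1}s\cq$ since $d^2=0$, and on $U$ by the definition of $b_1$.
Lemma~\ref{lem-coord} with $\ca=\cf$ and $f=g=\id$ gives $b^2=0$.

By \eqref{eq-beta} and induction on weight, $\phi$ extends uniquely to
a strict homomorphism $f$ satisfying $b_nf_1=f_1^{\tens n}b_n$ for all
$n\ge2$. Consider the $(f,f)$-coderivation $r=fb-bf$. The map
$\check r$ vanishes on $U$ by construction, and on $T^{\le1}s\cq$ since
$\phi$ is a chain map. Moreover, $[r,b]=rb+br=fb^2-b^2f=0$.
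Lemma~\ref{lem-coord} gives $r=0$, and we put $\hat\phi=f$.
\end{proof}

\subsection{Restriction as a projection.}\label{sec-proj}
Let $\ca$ be any $A_\infty$-category, and put
\[
\cc=A_\infty(\cf,\ca),\qquad \cd=A_1(\cq,\ca).
\]
Restriction is the strict homomorphism $R=\restr$ given by
$f\mapsto\bar f=f_1|_{s\cq}$ on objects and by
$r\mapsto\bar r=\check r|_{T^{\le1}s\cq}$ on morphisms. It commutes
with the operations \eqref{eq-B}, because $T^{\le1}s\cq$ is closed
under $b$ and under taking subwords. It is surjective on each module of
morphisms and, by Proposition~\ref{pro-free}, on objects. Hence $B^2=0$
holds in $\cd$ as well, and $R:\cc\to\cd$ is a strict
$A_\infty$-functor.

For objects $f,g$ of $\cc$ let
\[
N(f,g)=\prod_{X,Y\in\Ob\cq}\Hom\bigl(U(X,Y),s\ca(Xf,Yg)\bigr),
\]
and let $\pi:s\cc(f,g)\to N(f,g)$ be the map $r\mapsto\check r|_U$.
Define a complex $K(f,g)$ by
\[
K(f,g)^m=N(f,g)^m\oplus N(f,g)^{m+1},\qquad (x,y)d=(y,0).
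\]
It is contractible, with contracting homotopy $(x,y)h=(0,x)$.

We add $K$ to $\cd$ as a direct summand with zero higher operations.
Precisely, let $\ce$ be the graded quiver with
\[
\Ob\ce=\Ob\cc,\qquad s\ce(f,g)=s\cd(\bar f,\bar g)\oplus K(f,g).
\]
Let $P:Ts\ce\to Ts\cd$ be the strict homomorphism given by
$f\mapsto\bar f$ and by projection to the first summand. Equip $\ce$
with the operations $b_1=B_1\oplus d$ and $b_n=(P_1^{\tens n}B_n,0)$
for $n\ge2$. In one formula,
\begin{equation}\label{eq-E}
\check b=(P\check B,\ \pr_1\pr_Kd).
\end{equation}
The equation $b\check b=0$ reduces to $B^2=0$ in the first summand and
to $d^2=0$ in the second. So $\ce$ is an $A_\infty$-category and $P$ is
a strict $A_\infty$-functor. The map $\phi\mapsto\hat\phi$ and the
inclusion of the first summand define a strict $A_\infty$-functor
$J:\cd\to\ce$ with $JP=\id_\cd$.

\begin{proposition}\label{pro-split}
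The homomorphism $\Phi:Ts\cc\to Ts\ce$ which is the identity on objects
and has
\[
\check\Phi=(\check R,\ \pr_1\pi,\ \check B\pi)
\]
is an isomorphism of $A_\infty$-categories, and $\Phi P=R$.
\end{proposition}

\begin{proof}
The first entry of $\check\Phi$ gives $\Phi P=R$. Using \eqref{eq-E},
then $RB=BR$ and $B^2=0$, we get
\[
\Phi\check b=(R\check B,\ \check B\pi,\ 0)
=(B\check R,\ \check B\pi,\ B\check B\pi)=B\check\Phi.
\]
Thus $\Phi$ is an $A_\infty$-functor. Its first component
$r\mapsto(\bar r,\ \check r|_U,\ [r,b]^\vee|_U)$ is bijective by
Lemma~\ref{lem-coord}. So $\Phi$ is invertible, as noted in
Section~\ref{sec-coder}.
\end{proof}

\begin{theorem}[Lyubashenko--Manzyuk]\label{thm-main}
For every differential graded quiver $\cq$ and every unital
$A_\infty$-category $\ca$, the $A_\infty$-functor
\[
\restr:A_\infty(\cf\cq,\ca)\to A_1(\cq,\ca)
\]
is an equivalence of unital $A_\infty$-categories.
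\end{theorem}

\begin{proof}
Put $S=J\Phi^{-1}:\cd\to\cc$. Then $SR=JP=\id_\cd$. It remains to check
unitality and to show that $RS\cong\id_\cc$.

The category $\cc$ is unital because $\ca$ is. For an object $\psi$ of
$\cd$ put $\uni_\psi=\uni_{\hat\psi}R_1$. Since $R$ is strict,
\[
(1\tens\uni_\psi)B_2=S_1(1\tens\uni_{\hat\psi})B_2R_1\sim S_1R_1=1,
\]
and likewise on the other side. Hence $\cd$ is unital. Since $K$ is
contractible, $R_1=\Phi_1P_1$ and $S_1=J_1\Phi_1^{-1}$ are homotopy
equivalences. So $R$ and $S$ induce bijections on the modules of
morphisms in $H^0$. These bijections preserve composition, hence
identities. Thus $R$ and $S$ are unital.

Now let $u,v:\cc\to\cc$ be $A_\infty$-functors. Composition with $\Phi$
identifies the complex $sA_\infty(\cc,\cc)(u,v)$ with
$sA_\infty(\cc,\ce)(u\Phi,v\Phi)$. Split $\check r$ according to the
two summands of $s\ce$. By \eqref{eq-E}, this decomposes the latter
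complex into a direct sum of complexes
\[
sA_\infty(\cc,\cd)(uR,vR)\ \oplus
\prod_{f,g\in\Ob\cc}\Hom\bigl(Ts\cc(f,g),K(fu,gv)\bigr).
\]
Composition with $P$ is the projection to the first summand. The second
summand has differential $x\mapsto xd-(-)^xBx$ and is contracted by
$x\mapsto xh$. Therefore composition with $R=\Phi P$ is bijective on
cohomology. It also commutes with $B_2$, since $R$ is strict. So it
defines a fully faithful functor
\[
H^0A_\infty(\cc,\cc)\to H^0A_\infty(\cc,\cd),\qquad u\mapsto uR.
\]
This functor sends both $RS$ and $\id_\cc$ to $R$. Consequently
$RS\cong\id_\cc$.
\end{proof}

The section $S$ was constructed without using units. It has a simple
characterization.

\begin{corollary}
For any $A_\infty$-category $\ca$ there is exactly one
$A_\infty$-functor $S:A_1(\cq,\ca)\to A_\infty(\cf\cq,\ca)$ such that
$S\cdot\restr=\id$, $\phi S=\hat\phi$ for all objects $\phi$, and all
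components of $S$ take values in coderivations $r$ with $r_k=0$ for
$k\ge2$.
\end{corollary}

\begin{proof}
The last condition says that $\check S\pi=0$. For every
$A_\infty$-functor $S:\cd\to\cc$ we have
$(S\Phi)^\vee=\bigl((SR)^\vee,\ \check S\pi,\ B\check S\pi\bigr)$. So
the three conditions together are equivalent to $S\Phi=J$.
\end{proof}

\end{document}
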